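\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gin}{\gamma_{\mathrm{in}}}
\newcommand{\gout}{\gamma_{\mathrm{out}}}
\DeclareMathOperator{\dv}{div}

\title[Recovering a compressible flow from pressure measurements]{An inverse problem for the full Euler system without conditions on vorticity or cut points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
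We study the recovery of a smooth compressible flow from its response to small forces applied near a time-like curve. Uhlmann, Yi and Zhai proved uniqueness in the acoustic causal diamond for isentropic polytropic flows with nowhere vanishing vorticity and no cut points. We remove both restrictions. Moreover, only the pressure is measured, the entropy may vary, and the equation of state is unknown, subject to a nondegeneracy condition that holds for every polytropic gas.
\end{abstract}
\maketitle

\section{Introduction}

An inviscid fluid without heat conduction, driven by a force $\bff$, obeys the system
\begin{equation}\label{euler}
\begin{aligned}
(\rho c^2)^{-1}(\partial_t+\bv\cdot\nabla)p+\nabla\cdot\bv&=0,\\
\rho(\partial_t+\bv\cdot\nabla)\bv+\nabla p&=\bff,\\
(\partial_t+\bv\cdot\nabla)S&=0.
\end{aligned}
\end{equation}
The unknown $U=(p,\bv,S)$ consists of the pressure, the velocity and the entropy. The density and the sound speed are given by an equation of state,
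\[
\rho=R(p,S),\qquad c=(\partial_pR(p,S))^{-1/2},
\]
where $R$ is smooth on an open subset of $\R^2$, $R>0$ and $\partial_pR>0$. In view of the third equation, the first is equivalent to $\partial_t\rho+\nabla\cdot(\rho\bv)=0$. The choice $R=(p/K)^{1/\gamma}$ gives the polytropic model of \cite{UYZ}.

Let $U_0=(p_0,\bv_0,S_0)$ be a smooth solution with $\bff=0$ on $M=(0,T)\times\R^3$, with density $\rho_0$ and sound speed $c_0$. Throughout, $|\bv_0|+c_0$ is assumed to be bounded. We call the pair $(R,U_0)$ a \emph{fluid}.

\subsection{The acoustic metric}
Sound travels along the null geodesics of
\[
g=-c_0^2\,\dd t^2+|\dd x-\bv_0\,\dd t|^2 .
\]
Put $D_t=\partial_t+\bv_0\cdot\nabla$. For a covector $\zeta$ we write $\xi$ for its spatial part, $\tau=\zeta(D_t)$, and
\[
\langle\zeta,\zeta'\rangle=-g^{-1}(\zeta,\zeta')=c_0^{-2}\tau\tau'-\xi\cdot\xi'.
\]
Causal curves are parametrized by $t$. The symbols $\le$ and $\ll$ denote the causal and chronological relations, and
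\[
J_g(z,z')=\{y:z\le y\le z'\},\qquad I_g(z,z')=\{y:z\ll y\ll z'\}.
\]
Since $|\bv_0|+c_0$ is bounded, $(M,g)$ is globally hyperbolic. So $\le$ is closed and $J_g(z,z')$ is compact. We also use the following fact \cite[Chapters 10 and 14]{ON}.
\begin{enumerate}
\item[(C)] If a causal curve from $z$ to $z'$ is not a null geodesic, or is a null geodesic containing a pair of conjugate points other than $(z,z')$, then $z\ll z'$.
\end{enumerate}

\subsection{Small sources and the measurement}
Let $V\Subset M$ be open, and choose $T'<T$ with $\overline V\subset(0,T')\times\R^3$. The system \eqref{euler} is symmetric hyperbolic. By the standard theory \cite{Ka}, \cite[Chapter 16]{Ta}, for every $\bff\in C_0^\infty(V;\R^3)$ with small $C^4$ norm there is a unique smooth solution $U$ on $(0,T')\times\R^3$ which equals $U_0$ before the force acts. The difference $U-U_0$ vanishes for large $|x|$, and $U$ depends smoothly on any finite set of parameters in $\bff$. Our data is the \emph{source-to-pressure map}
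\[
\Lambda_V\bff=p|_V .
\]

\subsection{Main result and earlier work}
\begin{definition}
A fluid is \emph{nondegenerate} if, on a dense subset of $M$, at least one of $\partial_p^2(1/R)$ and $\partial_p^3(1/R)$ is nonzero at $(p_0,S_0)$.
\end{definition}

The usual convexity condition $\partial_p^2(1/R)>0$ is sufficient. Thus all flows of polytropic gases, isentropic or not, are nondegenerate.

\begin{theorem}\label{main}
Let $(R^{(i)},U_0^{(i)})$, $i=1,2$, be two fluids, at least one of which is nondegenerate. Let $\mu:[t_-,t_+]\to V$ be a $g^{(1)}$-time-like curve with endpoints $z_\pm=\mu(t_\pm)$. If $\Lambda_V^{(1)}\bff=\Lambda_V^{(2)}\bff$ for all small $\bff$, then
\[
I_{g^{(1)}}(z_-,z_+)=I_{g^{(2)}}(z_-,z_+),
\]
and in this set $p_0^{(1)}=p_0^{(2)}$, $\bv_0^{(1)}=\bv_0^{(2)}$ and
\[
\partial_p^kR^{(1)}(p_0^{(1)},S_0^{(1)})=\partial_p^kR^{(2)}(p_0^{(2)},S_0^{(2)}),\qquad k=0,1,2,3.
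\]
In particular, the densities and the sound speeds agree there.
\end{theorem}

If $R$ is known and injective in $S$, the theorem determines $S_0$ as well. If $R$ is unknown, $S$ can be relabeled without changing the data. For barotropic fluids, $R$ is determined on the range of $p_0$ over the diamond.

The closest earlier result is \cite[Theorem 1]{UYZ}, by Uhlmann, Yi and Zhai. There the fluid is isentropic with a known law $p=K\rho^\gamma$, the curve $\mu$ is a particle trajectory, and the data is the map $L_V\bff=(\rho,\bv)|_V$. It is shown that $L_V$ determines the diamond and $(\rho_0,\bv_0)$ in it, provided that the diamond has no cut points and $\nabla\times\bv_0$ vanishes nowhere in it. Since $L_V$ determines $\Lambda_V$ in that setting, Theorem \ref{main} has the following consequence.

\begin{corollary}
For an isentropic polytropic gas, $L_V$ determines $I_g(z_-,z_+)$ and $(\rho_0,\bv_0)$ in this set, whatever the vorticity and whether or not there are cut points. Only the density component of $L_V$ is needed.
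\end{corollary}

This covers potential flows, for which the vorticity waves used in \cite{UYZ} are not generated, as is shown in that paper. We know of no other uniqueness result for this problem.

The use of wave interactions to recover a Lorentzian metric goes back to Kurylev, Lassas and Uhlmann \cite{KLU}. That work, and the work of Feizmohammadi, Lassas and Oksanen \cite{FLO}, treat scalar wave equations, allow cut points, and recover the conformal class up to a diffeomorphism. The scheme with three incoming waves is due to Chen, Lassas, Oksanen and Paternain \cite{CLOP}; its Gaussian beam version is developed in \cite{FO,HUZ,FLO}. Among recent results, \cite{CLZ} recovers a semilinear term for a known metric without cut points, \cite{UZ} recovers time-independent elastic parameters from boundary data, and \cite{KOZ} treats an inverse problem for the Navier--Stokes equations on a manifold.

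\subsection{Outline of the proof}
Three sound waves meeting at a point emit a fourth. We compute the coefficient of this interaction in closed form, see \eqref{A}. Although the propagation of sound is governed by $g$, the coefficient is not invariant under the Lorentz group of $g$, and it singles out the direction of $D_t$. This observation replaces the vorticity waves of \cite{UYZ}.

The coefficient is a classical version of the four-phonon amplitude of Landau and Khalatnikov \cite{LK,KCS}. It is Lorentz invariant for the Chaplygin gas, where $1/R$ is affine in $p$, in agreement with the hidden symmetry described in \cite{BH,JP}. Our argument gives no result when both fluids are of that type.

To deal with cut points, we enlarge the diamond step by step, an idea taken from \cite{KLU}, and examine the first point $q$ near which the two fluids could differ. Wave interactions give a conformal map $\Phi$ near $q$ between the two acoustic metrics. The amplitudes show that $\Phi$ preserves particle trajectories and fix its conformal factor. Liouville's theorem then applies on time slices, as in \cite{UYZ}. Finally, a Gronwall argument based on \eqref{euler} shows that $\Phi$ is the identity.

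\subsection{Organization of the paper}
Section \ref{s:lin} contains the linearized equations and the recovery of the fluid in $V$. Gaussian beams are constructed in Section \ref{s:beams}, and their interaction is studied in Section \ref{s:int}. The map $\Phi$ is built in Section \ref{s:conf} and compared with the flow in Section \ref{s:dir}. Section \ref{s:final} completes the proof.

\section{Multilinearization}\label{s:lin}

Write \eqref{euler} as $\cE(U):=A^\alpha(U)\partial_\alpha U=(0,\bff,0)$, with symmetric matrices $A^\alpha$. Let $P$, $\cE_2$, $\cE_3$ be the first three differentials of $\cE$ at $U_0$. For $\bff=\sum_{j=1}^3\epsilon_j\bff_j$, the derivatives $U_j$, $U_{jk}$, $U_{123}$ of $U$ at $\epsilon=0$ vanish for early times and satisfy
\begin{equation}\label{hier}
\begin{gathered}
PU_j=(0,\bff_j,0),\qquad PU_{jk}=-\cE_2(U_j,U_k),\\
PU_{123}=-\cE_3(U_1,U_2,U_3)-\sum_{\rm cyc}\cE_2(U_j,U_{kl}).
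\end{gathered}
\end{equation}
Their pressure components $p_j,p_{jk},p_{123}$ on $V$ are determined by $\Lambda_V$. By multilinearity we may use complex sources. The dot product below is always bilinear.

The principal symbol of $P$ is $\ii\sigma(\zeta)$, where
\[
\sigma(\zeta)=\begin{pmatrix}\tau/(\rho_0c_0^2)&\xi^T&0\\ \xi&\rho_0\tau I&0\\0&0&\tau\end{pmatrix},\qquad\det\sigma(\zeta)=\rho_0^2\tau^3\langle\zeta,\zeta\rangle .
\]
The vector $r(\zeta)=(-\rho_0\tau,\xi,0)$ satisfies
\begin{equation}\label{sigmar}
\sigma(\zeta)r(\zeta)=(-\langle\zeta,\zeta\rangle,0,0).
\end{equation}

Let $h>0$ be a small parameter. We write $O(h^\infty)$ for a quantity that is $O(h^N)$ in $C^k$ for all $N,k$. By energy estimates, an approximate solution with residual $O(h^\infty)$, vanishing for early times, differs from the true solution by $O(h^\infty)$. For example, let $\operatorname{Im}\varphi\ge0$ and let $\sigma(\dd\varphi)$ be invertible on the compact support of $F$. Repeated inversion of the symbol shows that the solution of $P\dot U=e^{\ii\varphi/h}F$ has a full expansion
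\begin{equation}\label{ell}
\dot U\sim e^{\ii\varphi/h}\big(-\ii h\,\sigma(\dd\varphi)^{-1}F+h^2\dot U^{(2)}+\cdots\big),
\end{equation}
with all terms supported in $\operatorname{supp}F$.

\begin{lemma}\label{onV}
The map $\Lambda_V$ determines $p_0,\bv_0,\rho_0,c_0$ on $V$.
\end{lemma}
\begin{proof}
We have $p_0|_V=\Lambda_V0$. Fix a point of $V$ and a cutoff $\chi$ equal to $1$ near it. Take $\bff_j=\chi e^{\ii\zeta_j\cdot z/h}\be_j$, where $\be_j$ is a constant vector and $\zeta_j$ is a constant covector with $\zeta_j(\partial_t)$ positive and large compared with $|\xi_j|$. By \eqref{sigmar} and \eqref{ell}, near the point,
\[
e^{-\ii\zeta_j\cdot z/h}p_j=\ii h\,\frac{\xi_j\cdot\be_j}{\langle\zeta_j,\zeta_j\rangle}+O(h^2).
\]
So $\langle\zeta,\zeta\rangle$ is known on an open set of covectors. This gives $c_0$ and $\bv_0$.

Now let $\be_1,\be_2$ be orthonormal, $\xi_1=\be_2$ and $\xi_2=\be_1$. The leading amplitude of $U_j$ is then $(0,-\ii h\be_j/(\rho_0\tau_j),0)$. Only the convection term contributes to the leading amplitude of $-\cE_2(U_1,U_2)$, which is $\ii h(\rho_0\tau_1\tau_2)^{-1}(0,\be_1+\be_2,0)$. Hence
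\[
e^{-\ii(\zeta_1+\zeta_2)\cdot z/h}p_{12}=-\frac{2h^2}{\rho_0\tau_1\tau_2\langle\zeta_1+\zeta_2,\zeta_1+\zeta_2\rangle}+O(h^3),
\]
and $\rho_0$ is determined.
\end{proof}

\section{Gaussian beam solutions of the linearized system}\label{s:beams}

Fix $[T_-,T_+]\subset(0,T')$ and a small $\varepsilon>0$. A \emph{ray} is a null bicharacteristic $\beta(t)=(\gamma(t),\zeta(t))$, $T_-\le t\le T_+$. Both signs of $\tau$ are allowed. A function is \emph{flat} if it vanishes to infinite order on $\gamma$.

\subsection{The phase}
Fix a time $T_*$. Embed $\beta$ in the family $\beta(t,\varpi)$ of rays whose spatial position and covector at time $T_*$ are $\varpi=(y,\eta)\in T^*\R^3$. This family is the flow of a Hamiltonian $\bv_0\cdot\xi\mp c_0|\xi|$, homogeneous of degree one, so
\begin{equation}\label{gauss}
\zeta(\partial_t\gamma)=0,\qquad \zeta(\dd_\varpi\gamma)=\eta\cdot\dd y .
\end{equation}

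We recall the complex phase construction \cite{Ra}. Let $H_*$ be a symmetric $3\times3$ matrix with $\operatorname{Im}H_*>0$. There is a smooth function $\varphi$ near $\gamma$, unique modulo flat functions, with the following properties. On $\gamma$ we have $\varphi=0$ and $\dd\varphi=\zeta$. The function $\langle\dd\varphi,\dd\varphi\rangle$ is flat, and $\varphi(T_*,\cdot)$ is a quadratic polynomial with Hessian $H_*$. It satisfies $\operatorname{Im}\varphi\ge C\operatorname{dist}(\cdot,\gamma)^2$ with $C>0$. Along $\beta$, the complex tangent space to the graph of $\dd\varphi$ is spanned by
\begin{equation}\label{span}
\partial_t\beta\quad\text{and}\quad\dd_\varpi\beta\,(\be_k,H_*\be_k),\quad k=1,2,3,
\end{equation}
where $\be_k$ is the standard basis of $\R^3$. The projections $\dot\gamma,Y_1,Y_2,Y_3$ of these vectors to $M$ are linearly independent. None of this requires the absence of conjugate points.

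\subsection{The transport equation}
In this subsection $\tau=D_t\varphi$, $\xi=\nabla\varphi$, $r=r(\dd\varphi)$, and
\[
X=\rho_0(c_0^{-2}\tau D_t-\xi\cdot\nabla)=-\rho_0\operatorname{grad}_g\varphi .
\]
The field $X$ is tangent to $\gamma$. Divergence is taken with respect to $\mathrm{vol}=\dd t\wedge\dd x$, and $P^t$ is the formal transpose of $P$. The next lemma is a form of Blokhintzev's conservation law \cite{Bl}.

\begin{lemma}\label{transport}
For any smooth $a$, modulo flat functions,
\[
\tau^{-1}r\cdot P(ar)=2Xa+(\dv X)a=-r\cdot P^t(\tau^{-1}ar).
\]
\end{lemma}
\begin{proof}
Using $D_tS_0=0$ and $\rho_0D_t\bv_0=-\nabla p_0$, the pressure and velocity components of $P(ar)$ are
\begin{gather*}
-D_t(c_0^{-2}\tau a)+(\rho_0c_0^2)^{-1}a\,\xi\cdot\nabla p_0+\nabla\cdot(a\xi),\\
\rho_0\big(D_t(a\xi)+a(\xi\cdot\nabla)\bv_0\big)-\nabla(\rho_0\tau a)+c_0^{-2}\tau a\nabla p_0 .
\end{gather*}
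On pairing with $r$, the terms with $\nabla p_0$ cancel. We also have $\xi\cdot(D_t\xi+(\xi\cdot\nabla)\bv_0)=\xi\cdot\nabla\tau$, and $|\xi|^2=c_0^{-2}\tau^2$ modulo flat functions. Therefore
\[
\tau^{-1}r\cdot P(ar)=2Xa+\big(\rho_0D_t(c_0^{-2}\tau)-\nabla\cdot(\rho_0\xi)\big)a .
\]
The last coefficient equals $\dv X$ by conservation of mass. The second identity follows from the first and
\[
b\,r\cdot P(ar)-a\,r\cdot P^t(br)=\partial_\alpha(ab\,r\cdot A^\alpha r)=2\dv(ab\tau X).\qedhere
\]
\end{proof}

\subsection{Forward and backward beams}
Suppose $\gamma(t)\in V$ for $t\le T_-+\varepsilon$, and take $T_*=T_-+\varepsilon$. Let $\bff=\chi e^{\ii\varphi/h}\be$, where $\chi\in C_0^\infty(V)$ is supported near a point of $\gamma$ with $T_-<t<T_*$, and $\be$ is a constant vector with $\xi\cdot\be\ne0$ there. We solve $P\dot U=(0,\bff,0)$ by a series
\begin{equation}\label{beam}
\dot U\sim e^{\ii\varphi/h}\big(a\,r+h\dot U^{(1)}+\cdots\big),\qquad \dot U^{(0)}=ar .
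\end{equation}
The equations
\[
\ii\sigma(\dd\varphi)\dot U^{(k+1)}+P\dot U^{(k)}=\delta_{k0}(0,\chi\be,0)
\]
are imposed modulo flat functions. The lower right $4\times4$ block of $\sigma(\dd\varphi)$ is invertible. By \eqref{sigmar}, the $k$th equation is therefore solvable exactly when its pairing with $r$ is satisfied, and it then fixes $\dot U^{(k+1)}$ up to a multiple of $r$. By Lemma \ref{transport}, each solvability condition is a transport equation along $X$ for the multiple left free at the previous step. We solve these equations as Taylor series along $\gamma$, with zero data before the source. After Borel summation and a cutoff to a thin tube around $\gamma$, the residual is $O(h^\infty)$. So \eqref{beam} is the expansion of the true solution.

The first transport equation is $2Xa+(\dv X)a=\chi\,\xi\cdot\be/\tau$. We choose $\chi$ so that $a(\gamma(T_*))\ne0$. Beyond the source, $\dv(a^2X)=0$ on $\gamma$, and Liouville's formula for $\det(Y_1,Y_2,Y_3)$ shows that
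\begin{equation}\label{flux}
a^2\,\mathrm{vol}(X,Y_1,Y_2,Y_3)\quad\text{is a nonzero constant along }\gamma .
\end{equation}

Suppose instead that $\gamma(t)\in V$ for $t\ge T_+-\varepsilon$, and take $T_*=T_+-\varepsilon$. Let $f_0=\chi e^{\ii\varphi/h}$ be a scalar source in $V$, supported near a point of $\gamma$ with $T_*<t<T_+$. The same construction applies to the solution of $P^tU^*=(f_0,0,0)$ that vanishes for $t\ge T_+$. Its leading term is $e^{\ii\varphi/h}a\,\tau^{-1}r$, and for suitable $\chi$, \eqref{flux} holds for $t\le T_*$.

In both cases, the Taylor series of $\varphi$ and the values of $a$ on the part of $\gamma$ between the source and $T_*$ depend only on the source and on $(\bv_0,\rho_0,c_0)|_V$.

\section{Nonlinear interaction of sound waves}\label{s:int}

\subsection{The interaction coefficient}
Fix a point of $M$ and set
\[
n=c_0^{-1}D_t,\qquad \Gamma=\rho_0^3c_0^4\,\partial_p^2(1/R),\qquad B=4\Gamma-\rho_0^4c_0^6\,\partial_p^3(1/R).
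\]
Then $n$ is a future unit vector, and nondegeneracy means that $(\Gamma,B)\ne(0,0)$ on a dense set. A \emph{resonant quadruple} consists of pairwise nonparallel null covectors $\zeta_0,\dots,\zeta_3$ with sum zero. For such a quadruple put $\nu_j=\zeta_j(n)$, $\Pi=\nu_0\nu_1\nu_2\nu_3$, and, for $\{j,k,l\}=\{1,2,3\}$,
\[
m_j=\langle\zeta_0,\zeta_j\rangle=\langle\zeta_k,\zeta_l\rangle\ne0,\qquad\omega_j=\nu_0+\nu_j=-(\nu_k+\nu_l).
\]
Note that $m_1+m_2+m_3=0$. Define
\begin{equation}\label{A}
\cA=\cA_{n,\Gamma,B}=\sum_{j=1}^3m_j^2-\Gamma\sum_{j=1}^3m_j\omega_j^2+\Big(B-\frac{\Gamma^2}{2}\sum_{j=1}^3\frac{\omega_j^2}{m_j}\Big)\Pi .
\end{equation}

\begin{lemma}\label{plane}
Let $U_0$ be constant, and let $(\zeta_j)$ be a resonant quadruple with all $\omega_j\ne0$. Put $E_j=e^{\ii\zeta_j\cdot z}$ and $U_j=r(\zeta_j)E_j$. Let $U_{jk}$ be the unique constant vector multiple of $E_jE_k$ with $PU_{jk}=-\cE_2(U_j,U_k)$, and write
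\[
\cE_3(U_1,U_2,U_3)+\sum_{\rm cyc}\cE_2(U_j,U_{kl})=G\,E_1E_2E_3 .
\]
Then $\tau_0^{-1}r(\zeta_0)\cdot G=-\ii\rho_0c_0^{-2}\cA$.
\end{lemma}
\begin{proof}
Define $L(w)$ by $L'=R(L,S_0)$ and $L(0)=p_0$. Its first four derivatives at $0$ are $\rho_0$, $\rho_0c_0^{-2}$, $\alpha_3\rho_0c_0^{-4}$, $\alpha_4\rho_0c_0^{-6}$. Differentiating the inverse function $w=\int\dd p/R$ gives
\[
\alpha_3=3-\Gamma,\qquad \alpha_4=15-14\Gamma+B .
\]
For a function $\psi$, put
\[
w=-D_t\psi-\tfrac12|\nabla\psi|^2,\qquad U=(L(w),\bv_0+\nabla\psi,S_0).
\]
Then $\cE(U)=(\mathcal N/\rho,0,0)$, where
\[
\mathcal N=\partial_t\rho+\nabla\cdot(\rho\bv)=-\partial_\alpha\frac{\partial L}{\partial(\partial_\alpha\psi)} .
\]
As a function of $\dd\psi$, $L$ has second, third and fourth differentials at zero equal to $\rho_0\langle\cdot,\cdot\rangle$, $\rho_0c_0^{-1}L_3$ and $\rho_0c_0^{-2}L_4$. On arbitrary covectors,
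\begin{align*}
L_3&=\sum_{\rm cyc}\nu_j\,\xi_k\cdot\xi_l-\alpha_3\nu_1\nu_2\nu_3=\Gamma\nu_1\nu_2\nu_3-\sum_{\rm cyc}\nu_j\langle\zeta_k,\zeta_l\rangle,\\
L_4&=\sum_{3\text{ terms}}(\xi_i\cdot\xi_j)(\xi_k\cdot\xi_l)-\alpha_3\sum_{6\text{ terms}}\nu_i\nu_j\,\xi_k\cdot\xi_l+\alpha_4\Pi .
\end{align*}
In particular, for null covectors,
\begin{equation}\label{L3}
L_3(\zeta_k,\zeta_l,\zeta_k+\zeta_l)=(\nu_k+\nu_l)\big(\Gamma\nu_k\nu_l-2\langle\zeta_k,\zeta_l\rangle\big).
\end{equation}

We compute modulo $\epsilon_1^2,\epsilon_2^2,\epsilon_3^2$, with
\[
\dd\psi=\sum_j\epsilon_j\zeta_jE_j+c_0^{-1}\sum_{\rm cyc}\epsilon_k\epsilon_l\,b_j(\zeta_k+\zeta_l)E_kE_l,\qquad b_j=\frac{\omega_j(\Gamma\nu_k\nu_l-2m_j)}{2m_j}.
\]
By \eqref{L3}, the coefficients of $\epsilon_j$ and $\epsilon_k\epsilon_l$ in $\mathcal N$ vanish. The corresponding coefficients of $U$ are therefore $U_j$ and $U_{kl}$. The coefficient of $\epsilon_1\epsilon_2\epsilon_3$ in $U$ is a multiple of $E_1E_2E_3$, so its image under $P$ is annihilated by $r(\zeta_0)$. Consequently $-\tau_0^{-1}r(\zeta_0)\cdot G\,E_1E_2E_3$ is the coefficient of $\epsilon_1\epsilon_2\epsilon_3$ in $\mathcal N$. That coefficient is $\ii\rho_0c_0^{-2}E_1E_2E_3$ times
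\begin{equation}\label{raw}
L_4+\sum_{\rm cyc}b_jL_3(\zeta_0,\zeta_j,\zeta_k+\zeta_l)=L_4-\sum_j\omega_j^2\Big(\frac{\Gamma^2\Pi}{2m_j}-\Gamma\pi_j+2m_j\Big),
\end{equation}
where $\pi_j=\nu_0\nu_j+\nu_k\nu_l$. Substituting $\xi_i\cdot\xi_j=\nu_i\nu_j-\langle\zeta_i,\zeta_j\rangle$ gives
\[
L_4=(3-6\alpha_3+\alpha_4)\Pi+(\alpha_3-1)\sum m_j\pi_j+\sum m_j^2 .
\]
Finally, $\sum_{j=0}^3\nu_j=0$ implies $\omega_j^2=-(\pi_k+\pi_l)$ and $\pi_1\pi_2+\pi_1\pi_3+\pi_2\pi_3=-4\Pi$. Hence $\sum m_j\pi_j=\sum m_j\omega_j^2$ and $\sum\omega_j^2\pi_j=8\Pi$. Since $3-6\alpha_3+\alpha_4+8\Gamma=B$, the expression \eqref{raw} equals $\cA$.
\end{proof}

\subsection{What the coefficient determines}
\begin{lemma}\label{alg}
Let $n,n'$ be future unit vectors for the same Lorentzian inner product. Let $O$ be a nonempty open set of resonant quadruples.
\begin{enumerate}
\item[(a)] $\cA_{n,\Gamma,B}$ does not vanish identically on $O$.
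\item[(b)] Suppose that $\cA_{n,\Gamma,B}^2=\kappa^2\cA_{n',\Gamma',B'}^2$ on $O$ with $\kappa>0$, and that $\Gamma,B,\Gamma',B'$ are not all zero. Then $n=n'$, $\kappa=1$, $\Gamma=\Gamma'$ and $B=B'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The covectors $\zeta_0+\zeta_j$, $j=1,2,3$, are mutually orthogonal, with squares $2m_j$. Exactly one $m_j$ is positive. As $\cA$ is symmetric, we may assume it is $m_1$. Thus $\zeta_0+\zeta_j=|2m_j|^{1/2}\theta_j$ for an orthonormal coframe $\theta_1,\dots,\theta_4$ with $\theta_1$ time-like. Conversely, any such coframe and any $m_1>0>m_2,m_3$ with sum zero define a resonant quadruple, through $2\zeta_0=\sum_{j=1}^3|2m_j|^{1/2}\theta_j$.

Let $y_j=\theta_j(n)^2/\langle\theta_j,\theta_j\rangle$. Then $y_1+\dots+y_4=1$ and $\omega_j^2=2m_jy_j$. Moreover $16\Pi=\sum\omega_j^4-2\sum_{j<k}\omega_j^2\omega_k^2$. With all sums running over $1,2,3$, we obtain
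\[
\cA=\sum m_j^2-2\Gamma\sum m_j^2y_j+\frac{B-\Gamma^2\sum y_j}{4}\Big(\sum m_j^2y_j^2-2\sum_{j<k}m_jm_ky_jy_k\Big).
\]
This expression is real analytic on the product of the manifold of coframes with the whole plane $\sum m_j=0$. It is unchanged when any $\theta_j$ changes sign, so we may work on one connected component. An identity valid on $O$ therefore extends to all coframes and to $(m_1,m_2,m_3)=(1,-1,0)$. There $\cA$ equals
\[
\mathcal Q_{\Gamma,B}(\mathsf x,\mathsf y)=2-2\Gamma\mathsf y+\tfrac14(B-\Gamma^2\mathsf x)\mathsf y^2,
\]
where $\mathsf x=1+\theta_4(n)^2$ and $\mathsf y=1+\theta_3(n)^2+\theta_4(n)^2$. The pair $(\mathsf x,\mathsf y)$ ranges over $1\le\mathsf x\le\mathsf y$, and $\mathcal Q_{\Gamma,B}$ is a nonzero polynomial. This proves (a).

In (b), analyticity gives $\mathcal Q_{\Gamma,B}(\mathsf x,\mathsf y)=\pm\kappa\,\mathcal Q_{\Gamma',B'}(\mathsf x',\mathsf y')$ for all coframes, with one fixed sign. By symmetry assume $(\Gamma,B)\ne(0,0)$. Suppose $n\ne n'$, and let $(\theta_3,\theta_4)$ run over the orthonormal pairs annihilating $n'$. Then $\mathsf x'=\mathsf y'=1$, whereas $(\theta_3(n),\theta_4(n))$ fills a disc of positive radius. So $\mathcal Q_{\Gamma,B}$ is constant on an open set. This forces $\Gamma=B=0$, a contradiction. Hence $n=n'$, and comparing the coefficients of $1$, $\mathsf y$ and $\mathsf y^2$ gives the remaining claims.
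\end{proof}

\subsection{Interaction of three Gaussian beams}
Let $U_1,U_2,U_3$ be forward beams and $U^*$ a backward beam as in Section \ref{s:beams}. We index their rays, phases and amplitudes by $1,2,3$ and $0$, respectively. The number
\[
\mathcal I_h=\int f_0\,p_{123}\,\dd t\,\dd x=\int U^*\cdot PU_{123}\,\dd t\,\dd x
\]
is determined by $\Lambda_V$ and the sources.

\begin{proposition}\label{inter}
Assume that $\gamma_1,\gamma_2,\gamma_3$ are distinct, and that $\tau_j(t)+\tau_k(t)\ne0$ on $[T_-,T_+]$ for $1\le j<k\le3$. Assume also that $\gamma_0,\dots,\gamma_3$ have at most one common point, and that any such point satisfies $T_-+\varepsilon<t<T_+-\varepsilon$. If there is a common point $z$ and $\sum_{j=0}^3\zeta_j=0$ at $z$, then
\begin{equation}\label{limit}
\lim_{h\to0}(\mathcal I_h/h)^2=-(2\pi)^4\,\frac{(\rho_0c_0^{-2}\cA\,a_0a_1a_2a_3)^2}{\det H}\bigg|_z,
\end{equation}
where $H$ is the Hessian of $\sum_{j=0}^3\varphi_j$ at $z$. In all other cases $\mathcal I_h=O(h^\infty)$.
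\end{proposition}
\begin{proof}
For $1\le j<k\le3$, the term $\cE_2(U_j,U_k)$ is $O(h^\infty)$ away from the finite set $\gamma_j\cap\gamma_k$. At a point of this set, $\zeta_j$ and $\zeta_k$ are nonparallel null covectors, so their sum is not null. Since also $\tau_j+\tau_k\ne0$, the matrix $\sigma(\zeta_j+\zeta_k)$ is invertible. By \eqref{ell}, $U_{jk}$ is $e^{\ii(\varphi_j+\varphi_k)/h}$ times an asymptotic series starting at order $h^0$ and supported near $\gamma_j\cap\gamma_k$, up to $O(h^\infty)$.

It follows from \eqref{hier} that, up to $O(h^\infty)$,
\[
\mathcal I_h=h^{-1}\int e^{\ii(\varphi_0+\dots+\varphi_3)/h}(F_0+hF_1+\cdots)\,\dd t\,\dd x .
\]
The imaginary part of the phase is positive except at a common point of the four geodesics. If there is none, or if $\sum\zeta_j\ne0$ there, the integral is $O(h^\infty)$ by nonstationary phase \cite[Theorem 7.7.1]{Ho}.

Otherwise $z$ is a critical point with critical value $0$, and $\operatorname{Im}H>0$ because $\gamma_1$ and $\gamma_2$ are not tangent. Stationary phase \cite[Theorem 7.7.5]{Ho} gives
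\[
\mathcal I_h=(2\pi)^2h\det(H/\ii)^{-1/2}F_0(z)+O(h^2).
\]
In $F_0$, and in the leading term of $U_{jk}$, all derivatives fall on exponentials. So $F_0(z)$ can be computed with coefficients frozen at $z$. Lemma \ref{plane} gives $F_0(z)=\ii\rho_0c_0^{-2}\cA\,a_0a_1a_2a_3$.
\end{proof}

\section{Local determination of the conformal structure}\label{s:conf}

From now on the hypotheses of Theorem \ref{main} are in force. We drop the subscript $0$ from background quantities, and write $\le_i$, $\ll_i$, $J_i$ for the causal notions of $g^{(i)}$. Let $\cW$ be the interior of the set on which $(p,\bv,\rho,c)$ is the same for both fluids. By Lemma \ref{onV}, $V\subset\cW$. In particular $\mu$ is time-like for both metrics, and the hypotheses are symmetric in the two fluids.

Until Section \ref{s:proof}, we fix an interval $[s_-,s_+]\subset[t_-,t_+]$ and a point $q$ with time $t_q\in(s_-,s_+)$ such that:
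\begin{enumerate}
\item[(H1)] $q\in J_1(\mu(s_-),\mu(s_+))$ and $J_1(\mu(s_-),q)\setminus\{q\}\subset\cW$;
\item[(H2)] $q\notin J_i(\mu(s'_-),\mu(s'_+))$ for $i=1,2$ and all $[s'_-,s'_+]\subsetneq[s_-,s_+]$.
\end{enumerate}
Our aim is to prove that $q\in\cW$.

\subsection{Choice of the rays}
The relation $\ll_i$ is open. So by (H2), for $i=1,2$,
\begin{equation}\label{opt}
\text{if }\mu(s_-)\le_iq\le_i\mu(s_+),\text{ then neither relation is chronological.}
\end{equation}
By (H1) and (C), there are $g^{(1)}$-null geodesics $\gin$ from $\mu(s_-)$ to $q$ and $\gamma_+$ from $q$ to $\mu(s_+)$. They may join without a corner. By (H1) and continuity, the two metrics have the same Taylor series along $\gin$, including at $q$. Hence $\gin$ is also a null geodesic of $g^{(2)}$, and $\mu(s_-)\le_2q$. Let $\gin^{(i)}$ be its continuation for $g^{(i)}$. Choose
\[
s_-<T_-<T_-+\varepsilon<t_q<T_+-\varepsilon<T_+<s_+
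\]
with $\gin([s_-,T_-+\varepsilon])\subset V$ and $\gamma_+([T_+-\varepsilon,s_+])\subset V$.

Let $C_i$ be the compact set of points of $\gin^{(i)}([T_-,T_+])$ conjugate to $q$, and let $y\in C_i$. If $t(y)<t_q$, then $y$ is conjugate to $q$ for $g^{(1)}$ as well. Then (C) gives $\mu(s_-)\ll_1q$, contrary to \eqref{opt}. So $t(y)>t_q$. If $y\le_i\gamma_+(T_+)$, we can go from $q$ through $y$ and $\gamma_+(T_+)$ to $\mu(s_+)$ along a $g^{(i)}$-causal curve. Then (C) gives $q\ll_i\mu(s_+)$, again contrary to \eqref{opt}. Since $\le_i$ is closed, $\gamma_+(T_+)$ has a neighborhood $N$ whose $g^{(i)}$-causal past misses $C_i$, for $i=1,2$.

All geodesics are now taken on $[T_-,T_+]$. Choose a $g^{(1)}$-null geodesic $\gout^{(1)}$ through $q$, so close to $\gamma_+$ that it lies in $V$ for $t\ge T_+-\varepsilon$ and ends in $N$. Let $\gout^{(2)}$ be the $g^{(2)}$-null geodesic that coincides with it for $t\ge T_+-\varepsilon$. By avoiding at most two directions at $q$, we arrange that
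\begin{equation}\label{choice}
\gout^{(i)}\ne\gin^{(i)},\qquad\gout^{(i)}\cap C_i=\emptyset,\qquad i=1,2.
\end{equation}

We call a ray $\beta^{(1)}$ of $g^{(1)}$, and its projection $\gamma^{(1)}$, \emph{incoming} if $\gamma^{(1)}$ is $C^1$-close to $\gin^{(1)}$. Its \emph{partner} $\beta^{(2)}$ is the ray of $g^{(2)}$ that coincides with it for $t\le T_-+\varepsilon$. \emph{Outgoing} rays and their partners are defined in the same way, using $\gout^{(1)}$ and $t\ge T_+-\varepsilon$. The degree of closeness will be tightened finitely many times.

Let $Z$ be a neighborhood of $q$ so small that, for either metric, two distinct null geodesics meet at most once in $Z$. Convex neighborhoods provide such a $Z$.

\begin{lemma}\label{local}
Let $\gamma_1^{(1)}\ne\gamma_2^{(1)}$ be incoming geodesics through a point $z$, and let $\gamma_0^{(1)}$ be outgoing. For $i=1,2$, any common point of $\gamma_0^{(i)},\gamma_1^{(i)},\gamma_2^{(i)}$ tends to $q$ as $z\to q$, $\gamma_1^{(1)},\gamma_2^{(1)}\to\gin^{(1)}$ and $\gamma_0^{(1)}\to\gout^{(1)}$. In particular, for $z$ close to $q$ there is at most one common point, and it lies in $Z$.
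\end{lemma}
\begin{proof}
Take a sequence of such configurations whose common points converge to $y$. Then $y\in\gin^{(i)}\cap\gout^{(i)}$. Parametrize null geodesics by their position and direction at time $T_-$. Along a subsequence, the normalized difference of the parameters of $\gamma_1^{(1)}$ and $\gamma_2^{(1)}$ converges to a nonzero vector. For $i'=1,2$, this vector defines a nontrivial variation field $\mathcal J^{(i')}(t)$ of $\gin^{(i')}$ through null geodesics parametrized by $t$.

Because $\gamma_1^{(1)}$ and $\gamma_2^{(1)}$ meet at $z$, we have $\mathcal J^{(1)}(t_q)=0$. The two fields solve the same linear equation on $[T_-,t_q]$, so $\mathcal J^{(2)}(t_q)=0$ too. Because $\gamma_1^{(i)}$ and $\gamma_2^{(i)}$ meet at points tending to $y$, also $\mathcal J^{(i)}(t(y))=0$. So $y=q$ or $y\in C_i$, and the second case is excluded by \eqref{choice}.
\end{proof}

\subsection{Admissible quadruples}
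Let $z$ be close to $q$. Write a $g^{(1)}$-resonant quadruple at $z$ as $\zeta_j=\kappa_j\hat\zeta_j$, where $\hat\zeta_j$ has $\tau>0$ and unit spatial part $\hat\xi_j$. We call it \emph{admissible} if $\zeta_0$ lies on an outgoing ray, $\zeta_1,\zeta_2,\zeta_3$ lie on incoming rays, and
\begin{equation}\label{adm}
|\kappa_j+\kappa_k|>\tfrac15\max(|\kappa_1|,|\kappa_2|,|\kappa_3|),\qquad1\le j<k\le3.
\end{equation}
These are open conditions.

Any outgoing direction $\hat\xi_0$ and any two distinct directions $\hat\xi_1,\hat\xi_3$ close enough to that of $\gin$ belong to an admissible quadruple. Indeed, consider the circle on $\mathbb S^2$ through these three points. Let $\hat\xi_2$ be the midpoint of its short arc from $\hat\xi_1$ to $\hat\xi_3$, and let $\delta=|\hat\xi_1-\hat\xi_3|$. By \eqref{choice}, $\hat\xi_0$ stays a fixed distance away from this arc. Resolving along the tangent and the normal to the circle at $\hat\xi_2$ gives
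\[
(\hat\xi_1-2\hat\xi_2+\hat\xi_3)+O(\delta)(\hat\xi_1-\hat\xi_3)+O(\delta^2)(\hat\xi_0-\hat\xi_2)=0 .
\]
The coefficients sum to zero. So $\sum\kappa_j\hat\zeta_j=0$ with $(\kappa_1,\kappa_2,\kappa_3)=(1,-2,1)+O(\delta)$, and \eqref{adm} holds.

For an admissible quadruple, Proposition \ref{inter} applies in both fluids, to the four rays and to their partners. The condition on common points is Lemma \ref{local}. For $j=1,2,3$, the three functions $\tau_j^{(i)}(t)/\kappa_j$ are uniformly close to one positive function on $[T_-,T_+]$. So \eqref{adm} gives $\tau_j^{(i)}(t)+\tau_k^{(i)}(t)\ne0$. Since $V\subset\cW$, the same sources generate the beams in both fluids, up to $O(h^\infty)$. Hence
\begin{equation}\label{same}
\mathcal I_h^{(1)}=\mathcal I_h^{(2)} .
\end{equation}

\subsection{The conformal map}
\begin{proposition}\label{conf}
There is a diffeomorphism $\Phi$ between neighborhoods of $q$, with $\Phi(q)=q$ and $\dd\Phi(q)=I$, such that:
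\begin{enumerate}
\item[(a)] if an incoming or outgoing geodesic passes through $z$, then its partner passes through $\Phi(z)$;
\item[(b)] $\Phi$ is the identity near $\gin(t)$ for each $t<t_q$ close to $t_q$;
\item[(c)] $\Phi^*g^{(2)}=\lambda^2g^{(1)}$ for a smooth function $\lambda>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take an admissible quadruple at $z$ with $\cA^{(1)}\ne0$. By Proposition \ref{inter}, $\mathcal I_h^{(1)}$ is not $O(h^\infty)$. By \eqref{same} and the same proposition, the four partners have a common point. Such quadruples are dense among the admissible ones, by Lemma \ref{alg}(a). Passing to the limit, we find that for any outgoing $\gamma_0^{(1)}$ and any distinct incoming $\gamma_1^{(1)},\gamma_3^{(1)}$ through $z$, the three partners have a common point. By Lemma \ref{local} this point lies in $Z$, and it tends to $q$ as the configuration tends to the central one.

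In particular $\gout^{(2)}$ passes through $q$. By \eqref{choice}, it is not tangent to $\gin^{(2)}$ there. So $\gamma_0^{(2)}\ne\gamma_1^{(2)}$, and the common point is the only point of $\gamma_0^{(2)}\cap\gamma_1^{(2)}\cap Z$. It is therefore independent of $\gamma_3^{(1)}$, and by symmetry of $\gamma_1^{(1)}$. It is also the only point of $\gamma_1^{(2)}\cap\gamma_3^{(2)}\cap Z$, so it is independent of $\gamma_0^{(1)}$. We call it $\Phi(z)$. Then $\Phi(q)=q$, and (a) holds.

To see that $\Phi$ is smooth, choose $\gamma_0^{(1)}$ and $\gamma_1^{(1)}$ depending smoothly on $z$. Some spatial component of $\gamma_0^{(2)}(t)-\gamma_1^{(2)}(t)$ has nonzero $t$-derivative at $(t,z)=(t_q,q)$. By the implicit function theorem, the meeting time is smooth in $z$, and hence so is $\Phi$.

Let $t<t_q$ be close to $t_q$, and let $z$ be close to $\gin(t)$. By (H1), the incoming geodesics through $z$ that are close enough to $\gin$ stay in $\cW$ until they reach $z$. Their partners then pass through $z$, so $\Phi(z)=z$. This proves (b). Letting $t\to t_q$ gives $\dd\Phi(q)=I$, so $\Phi$ is a local diffeomorphism.

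By (a), $\Phi$ maps pieces of incoming geodesics into null geodesics of $g^{(2)}$. So at each point the quadratic form $\Phi^*g^{(2)}$ vanishes on an open part of the null cone of $g^{(1)}$. It is therefore a multiple of $g^{(1)}$, and the multiple is positive because both forms are Lorentzian.
\end{proof}

\section{Determination of the direction of the flow}\label{s:dir}

In this section and in Section \ref{s:rigid}, quantities without a superscript belong to the first fluid. A tilde marks a quantity of the second fluid composed with $\Phi$. Since $|\det g|=c^2$, we have $\det\dd\Phi=\lambda^4c/\tilde c$.

\begin{lemma}\label{intertwine}
Consider the beams generated by the same source along an incoming or outgoing ray through $z$ and along its partner. At $z$, the phases $\varphi$ and $\tilde\varphi$ have the same $2$-jet, and
\[
a^2=\ell\,\tilde a^2,\qquad \ell=\frac{\lambda^2\tilde\rho\,c}{\rho\,\tilde c}.
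\]
\end{lemma}
\begin{proof}
Consider the families $\beta^{(i)}(t,\varpi)$ of Section \ref{s:beams}. By Proposition \ref{conf}(a),
\[
\Phi(\gamma^{(1)}(t,\varpi))=\gamma^{(2)}(t',\varpi)
\]
for a smooth function $t'=t'(t,\varpi)$. As $\Phi$ is conformal, $\Phi^*\zeta^{(2)}(t',\varpi)=k\,\zeta^{(1)}(t,\varpi)$ for a scalar $k$. Pair this identity with $\dd_\varpi\gamma^{(1)}$ and use \eqref{gauss} for both metrics. The result is $\eta\cdot\dd y=k\,\eta\cdot\dd y$, so $k=1$. Thus the cotangent lift of $\Phi$ maps $\beta^{(1)}(t,\varpi)$ to $\beta^{(2)}(t',\varpi)$. Its differential maps the space spanned by \eqref{span} for the first fluid onto that for the second. This is the statement on the $2$-jets.

It also follows that $\Phi_*Y_k^{(1)}=Y_k^{(2)}$ modulo $X^{(2)}$, and that $X^{(2)}=\lambda^{-2}(\tilde\rho/\rho)\Phi_*X^{(1)}$. The constant in \eqref{flux} is the same for both fluids, as one sees at time $T_*$. Hence $a^2=\tilde a^2\lambda^{-2}(\tilde\rho/\rho)\det\dd\Phi=\ell\,\tilde a^2$.
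\end{proof}

\begin{proposition}\label{direction}
Near $q$, the field $\Phi_*D_t^{(1)}$ is a positive multiple of $D_t^{(2)}$, and
\[
\lambda^4\tilde\rho\,\tilde c=\rho c,\qquad\tilde\Gamma=\Gamma,\qquad\tilde B=B .
\]
\end{proposition}
\begin{proof}
Take an admissible quadruple at $z$. By Lemma \ref{intertwine}, its image under $\Phi$ consists of the covectors of the partner rays at $\Phi(z)$. So \eqref{limit} holds in both fluids. By the same lemma,
\[
\det H^{(1)}=(\det\dd\Phi)^2\det H^{(2)},\qquad(a_0a_1a_2a_3)^2=\ell^4(\tilde a_0\tilde a_1\tilde a_2\tilde a_3)^2\neq0 .
\]
The vector $n'=\lambda\,(\dd\Phi)^{-1}n^{(2)}$ is a future unit vector for $g^{(1)}$. In \eqref{A}, passing from $g^{(1)}$ and $n'$ to $g^{(2)}$ and $n^{(2)}$ multiplies each $m_j$ by $\lambda^{-2}$ and each $\nu_j$ by $\lambda^{-1}$. So the coefficient of the second fluid is $\lambda^{-4}\cA_{n',\tilde\Gamma,\tilde B}$. Now \eqref{same} gives
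\[
\big(\rho c^{-2}\ell^2\,\cA_{n,\Gamma,B}\big)^2=\big(\tilde\rho\,\tilde c^{-3}c\,\cA_{n',\tilde\Gamma,\tilde B}\big)^2,
\]
that is,
\[
\cA_{n,\Gamma,B}^2=\kappa^2\cA_{n',\tilde\Gamma,\tilde B}^2,\qquad\kappa=\frac{\rho c}{\lambda^4\tilde\rho\,\tilde c},
\]
on the nonempty open set of admissible quadruples. By nondegeneracy, Lemma \ref{alg}(b) applies for a dense set of $z$. The proposition follows by continuity.
\end{proof}

\section{Recovery of the background flow}\label{s:final}

\subsection{Rigidity of the conformal map}\label{s:rigid}
\begin{proposition}\label{rigid}
Under \textup{(H1)} and \textup{(H2)}, $\Phi$ is the identity near $q$. Moreover $q\in\cW$, $\Gamma^{(1)}(q)=\Gamma^{(2)}(q)$ and $B^{(1)}(q)=B^{(2)}(q)$.
\end{proposition}
\begin{proof}
We work in the product of a short time interval and a small ball, centered at $q$, and shrink it when necessary. The orthogonal complement of $D_t^{(i)}$ for $g^{(i)}$ is $\ker\dd t$. So Propositions \ref{conf}(c) and \ref{direction} imply
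\begin{gather*}
\Phi(t,x)=(\vartheta(t),\Psi_t(x)),\qquad\Phi_*D_t^{(1)}=\vartheta'D_t^{(2)},\\
\Psi_t^*|\dd x|^2=\lambda^2|\dd x|^2,\qquad\vartheta'\tilde c=\lambda c .
\end{gather*}

\emph{Step 1: earlier times.} By Liouville's theorem, a smooth conformal map on a ball in $\R^3$ is a M\"obius transformation, hence real analytic (see \cite{KM}). For $t<t_q$, Proposition \ref{conf}(b) gives $\vartheta(t)=t$, and $\Psi_t$ is the identity on an open set, hence on the ball. So $\Phi$ is the identity for $t\le t_q$. There $\lambda=1$, $\tilde\bv=\bv$ and $\tilde c=c$, and $\tilde\rho=\rho$ by Proposition \ref{direction}. The momentum equation gives $\nabla\tilde p=\nabla p$. Since $\tilde p=p$ on $\gin$, we have $\tilde p=p$ for $t\le t_q$.

\emph{Step 2: conservation of mass.} The $3$-forms $\rho^{(i)}\iota_{D_t^{(i)}}\mathrm{vol}$ are closed. The pullback of the second by $\Phi$ is $\lambda^3\tilde\rho/\rho$ times the first. Hence $D_t(\lambda^3\tilde\rho/\rho)=0$, and Step 1 gives $\tilde\rho=\lambda^{-3}\rho$. Together with $\lambda^4\tilde\rho\,\tilde c=\rho c$ and $\vartheta'\tilde c=\lambda c$, this yields
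\[
\tilde c=c/\lambda,\qquad\lambda^2=\vartheta'(t).
\]
In particular $\lambda$ depends only on $t$. Therefore $\Psi_t(x)=Q(t)x+\mathbf b(t)$ with $Q^TQ=\lambda^2I$. Put
\[
E(t)=|Q-I|+|\mathbf b|+|Q'|+|\mathbf b'| .
\]
Then $E(t_q)=0$ and $|\lambda-1|+|\lambda'|\le CE$.

\emph{Step 3: later times.} Each fluid satisfies $D_tp=c^2D_t\rho$. Consequently
\begin{equation}\label{pdiff}
D_t(\tilde p-p)=c^2\big(\lambda^{-2}D_t(\lambda^{-3}\rho)-D_t\rho\big).
\end{equation}
The right side and its spatial gradient are $O(E(t))$. Integrating along particle trajectories from time $t_q$, we obtain, on a smaller ball and for $t\ge t_q$ close to $t_q$,
\[
|\nabla(\tilde p-p)(t,x)|\le C\int_{t_q}^tE(s)\,\dd s .
\]
The relation $\Phi_*D_t^{(1)}=\vartheta'D_t^{(2)}$ reads $\lambda^2\tilde\bv=Q'x+\mathbf b'+Q\bv$. Apply $D_t$, multiply by $\rho Q^T$, and use both momentum equations. This gives
\[
\rho\,Q^T\big(Q''x+\mathbf b''+2Q'\bv-2\lambda\lambda'\tilde\bv\big)=\lambda^2\nabla p-\lambda^7\nabla\tilde p .
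\]
The coefficients of an affine function are bounded by a constant times its maximum on a fixed ball. Thus
\[
|Q''(t)|+|\mathbf b''(t)|\le CE(t)+C\int_{t_q}^tE(s)\,\dd s .
\]
One integration gives $E(t)\le C\int_{t_q}^tE(s)\,\dd s$, and $E=0$ by Gronwall's inequality.

So $\lambda=1$ and $\Phi$ is the identity near $q$. It follows that $\bv$, $\rho$ and $c$ agree for the two fluids near $q$, and so does $p$ by \eqref{pdiff}. The statement on $\Gamma$ and $B$ follows from Proposition \ref{direction}.
\end{proof}

\subsection{Recovery in the whole diamond}\label{s:proof}
\begin{proof}[Proof of Theorem \ref{main}]
We first show that $J_i(z_-,z_+)\subset\cW$ for $i=1,2$. Suppose not. Consider all $(i,s_-,s_+,q)$ with
\[
t_-\le s_-\le s_+\le t_+,\qquad q\in J_i(\mu(s_-),\mu(s_+))\setminus\cW .
\]
They form a nonempty compact set. Choose an element that minimizes $s_+-s_-$ and, among those, minimizes $t(q)$. After exchanging the fluids if necessary, $i=1$. Since $q\notin V$, we have $s_-<t(q)<s_+$. The minimality of $t(q)$ gives (H1), and the minimality of $s_+-s_-$ gives (H2). Proposition \ref{rigid} then shows $q\in\cW$, a contradiction.

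Thus every causal curve from $z_-$ to $z_+$, for either metric, lies in $\cW$, where the metrics agree. The two diamonds therefore coincide, and $p,\bv,\rho,c$ agree in them. This includes the cases $k=0,1$ of the theorem.

Finally, let $q\in I_{g^{(1)}}(z_-,z_+)$ be a point not on $\mu$. Let $s_-$ be maximal with $\mu(s_-)\le_1q$, and let $s_+$ be minimal with $q\le_1\mu(s_+)$. By what we have just proved, (H1) and (H2) hold. Proposition \ref{rigid} shows that $\Gamma$ and $B$ agree at $q$, and by continuity they also agree on the part of $\mu$ in the diamond. The quantities $\rho,c,\Gamma,B$ determine $\partial_p^2R$ and $\partial_p^3R$ at the background state. This proves the cases $k=2,3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} D.~Blokhintzev, The propagation of sound in an inhomogeneous and moving medium I, \emph{J. Acoust. Soc. Am.} 18 (1946), 322--328.

\bibitem{BH} M.~Bordemann and J.~Hoppe, The dynamics of relativistic membranes. Reduction to 2-dimensional fluid dynamics, \emph{Phys. Lett. B} 317 (1993), 315--320.

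\bibitem{CLOP} X.~Chen, M.~Lassas, L.~Oksanen and G.~P. Paternain, Detection of Hermitian connections in wave equations with cubic non-linearity, \emph{J. Eur. Math. Soc.} 24 (2022), 2191--2232.

\bibitem{CLZ} X.~Chen, S.~Lu and R.~Zhang, Unique inversion of smooth nonlinearity in semilinear wave equations on Lorentzian manifolds, arXiv:2607.17501.

\bibitem{FLO} A.~Feizmohammadi, M.~Lassas and L.~Oksanen, Inverse problems for nonlinear hyperbolic equations with disjoint sources and receivers, \emph{Forum Math. Pi} 9 (2021), e10.

\bibitem{FO} A.~Feizmohammadi and L.~Oksanen, Recovery of zeroth order coefficients in non-linear wave equations, \emph{J. Inst. Math. Jussieu} 21 (2022), 367--393.

\bibitem{HUZ} P.~Hintz, G.~Uhlmann and J.~Zhai, An inverse boundary value problem for a semilinear wave equation on Lorentzian manifolds, \emph{Int. Math. Res. Not.} 2022, no.~17, 13181--13211.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

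\bibitem{JP} R.~Jackiw and A.~P. Polychronakos, Fluid dynamical profiles and constants of motion from $d$-branes, \emph{Comm. Math. Phys.} 207 (1999), 107--129.

\bibitem{Ka} T.~Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Rational Mech. Anal.} 58 (1975), 181--205.

\bibitem{KOZ} Y.~Kian, L.~Oksanen and Z.~Zhao, Inverse problem for the geometric Navier--Stokes equations, arXiv:2602.08644.

\bibitem{KCS} H.~Kurkjian, Y.~Castin and A.~Sinatra, Landau--Khalatnikov phonon damping in strongly interacting Fermi gases, \emph{EPL} 116 (2016), 40002.

\bibitem{KLU} Y.~Kurylev, M.~Lassas and G.~Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, \emph{Invent. Math.} 212 (2018), 781--857.

\bibitem{KM} M.~Kushelman and P.~McGrath, On Liouville's theorem for conformal maps, \emph{Amer. Math. Monthly} 131 (2024), 619--623.

\bibitem{LK} L.~D. Landau and I.~M. Khalatnikov, \emph{Zh. Eksp. Teor. Fiz.} 19 (1949), 637.

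\bibitem{ON} B.~O'Neill, \emph{Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, 1983.

\bibitem{Ra} J.~Ralston, Gaussian beams and the propagation of singularities, in \emph{Studies in Partial Differential Equations}, MAA Stud. Math. 23, 1982, 206--248.

\bibitem{Ta} M.~E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, Springer, 2023.

\bibitem{UYZ} G.~Uhlmann, Y.~Yi and J.~Zhai, An inverse problem for compressible Euler's equations, arXiv:2604.14636.

\bibitem{UZ} G.~Uhlmann and J.~Zhai, Determination of hyperelastic parameters with non-trapping wavespeeds, arXiv:2609.19594.

\end{thebibliography}

\end{document}
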